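\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\tri}{\triangle}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}

\title[Compactness for complete $G_2$-solitons]{Compactness of complete $G_2$-solitons without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
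Li, Ma and Zheng proved that complete gradient Laplacian solitons of closed $G_2$-structures subconverge smoothly away from a set of codimension four, provided that the scalar curvature, the gradient of the potential and the local entropy are uniformly controlled. We obtain such convergence with no curvature hypothesis, and for solitons which need not be gradient. It suffices that the soliton constants are bounded, that one ball is non-collapsed, and that the soliton vector fields have uniformly small line integrals along short curves.

For gradient solitons the last condition is equicontinuity of the potentials, and the three conditions are then necessary as well as sufficient. Examples show that the scalar curvature can blow up under these conditions, and that an entropy bound alone gives no compactness.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Self-similar solutions of Bryant's Laplacian flow \cite{Bry} are the expected models for its singularities. This paper determines when a sequence of such solutions has a subsequence converging smoothly outside a small singular set.

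\begin{defn}
A \emph{$G_2$-soliton} $(M,\vphi,g,X)$ is a connected $7$-manifold with a closed $G_2$-structure $\vphi$, its metric $g$, and a vector field $X$ such that
\[
\Delta_\vphi\vphi=\lambda\vphi+L_X\vphi
\]
for a constant $\lambda$. It is \emph{steady} if $\lambda=0$, and \emph{gradient} if $X=\nabla f$. When a basepoint $p$ is chosen, we normalise $f(p)=0$.
\end{defn}

We write $Rm$, $Ric$, $S$ for the curvatures of $g$, $T$ for the torsion of $\vphi$, and $|E|$ for the volume of a set $E$. Solitons are complete, except for those arising as regular parts of limits.

Li, Ma and Zheng \cite{LMZ} study the class $\mathcal M(\Lambda,F,\underline\nu)$ of pointed gradient solitons with bounded $\lambda$ which satisfy
\begin{enumerate}[label=(\alph*)]
\item $S\ge-\Lambda(d(\cdot,p))$;
\item $|\nabla f|\le F(d(\cdot,p))$;
\item $\nu(B_r(x),g,r^2)\ge\underline\nu$ for all $x\in M$ and $r<1$,
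\end{enumerate}
where $\Lambda,F$ are non-decreasing and $\nu$ is the local Perelman entropy. Their main result \cite[Theorem 1.8]{LMZ} is that sequences in this class subconverge to a conifold soliton, smoothly on the regular set.

Since $S=-|T|^2$, condition (a) is a pointwise bound for the torsion. It makes the Bakry--\'Emery tensor bounded, and so gives access to the compactness theory of Li--Li--Wang \cite{LLW} and Huang--Li--Wang \cite{HLW}. Bounded Bakry--\'Emery curvature is also the hypothesis of Zhang--Zhu \cite{ZZ}, and bounded torsion is that of the recent pseudolocality theorem of He--Yan \cite{HY}.

\begin{ques}\label{ques}
Which of the conditions (a), (b), (c) are needed for compactness?
\end{ques}

We show that (a) can be omitted, that (b) can be replaced by any modulus of continuity, and that (c) can be replaced by a volume bound for one ball.

\begin{defn}\label{class}
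Let $L\ge0$, and let $\Theta:(0,\infty)^2\to[0,\infty]$ satisfy $\Theta(R,\ell)\to0$ as $\ell\to0$ for every $R$. The class $\cN(L,\Theta)$ consists of the pointed $G_2$-solitons with $|\lambda|\le L$ such that
\begin{equation}\label{circ}
\Big|\int_\gamma X^\flat\Big|\le\Theta(R,\ell)
\end{equation}
for every piecewise smooth curve $\gamma$ in $B_R(p)$ of length at most $\ell$. The subclass $\cN(L,\Theta,v_0)$ is defined by the further condition $|B_1(p)|\ge v_0>0$.
\end{defn}

For gradient solitons, \eqref{circ} says that the potentials are equicontinuous on each ball $B_R(p)$. It also holds, with $\Theta=F(R)\ell$, for any vector field with $|X|\le F(d(\cdot,p))$. Condition (c) implies a lower volume bound \cite[Section 3.3]{LMZ}, so $\mathcal M(\Lambda,F,\underline\nu)$ is contained in some $\cN(L,\Theta,v_0)$.

We state the results in order of increasing regularity.

\begin{thm}[Weak compactness]\label{weak}
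Every sequence in $\cN(L,\Theta)$, with the measures $dv_i/|B_1(p_i)|$, has a subsequence converging in the pointed measured Gromov--Hausdorff sense.
\end{thm}

\begin{thm}[Conifold compactness]\label{main}
Let $(M_i,\vphi_i,g_i,X_i,p_i)$ be a sequence in $\cN(L,\Theta,v_0)$. After passing to a subsequence, $\lambda_i\to\lambda_\infty$ and
\[
(M_i,d_i,dv_i,p_i)\xrightarrow{pmGH}(M_\infty,d_\infty,\cH^7,p_\infty),
\]
where $M_\infty=\cR\sqcup\cS$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cR$ is open, dense and connected. It is a smooth manifold carrying a $G_2$-soliton $(\vphi_\infty,g_\infty,X_\infty)$ with constant $\lambda_\infty$, and $(\vphi_i,g_i,X_i)$ converges to it smoothly on compact subsets of $\cR$.
\item $(M_\infty,d_\infty)$ is the metric completion of $(\cR,g_\infty)$.
\item $\cS$ has Hausdorff dimension at most $3$, and for all $R>0$ and $0<q<4$,
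\[
\sup_i\int_{B_R(p_i)}\big(|Rm_i|^{q/2}+|T_i|^q+|X_i|^q\big)\,dv_i<\infty .
\]
\item Every tangent space of $M_\infty$ is a metric cone, which is a torsion-free $G_2$-manifold outside a closed set of dimension at most $3$. A point lies in $\cR$ if and only if one of its tangent cones is $\R^7$.
\item If $X_i=\nabla f_i$, then $f_i$ converges to a continuous function $f_\infty$, uniformly on bounded sets and smoothly on $\cR$, and $X_\infty=\nabla f_\infty$.
\end{enumerate}
\end{thm}

Smooth convergence is understood, as usual, after pulling back by embeddings of an exhaustion of $\cR$ that are compatible with the Gromov--Hausdorff approximations. The dimension bound in (iii) is attained by the blow-down of the product of $\R^3$ with the Eguchi--Hanson space.

For gradient solitons the hypotheses cannot be weakened.

\begin{cor}[Compactness criterion]\label{iff}
Consider a family of pointed gradient $G_2$-solitons. Every sequence in the family has a subsequence converging as in Theorem \ref{main} if and only if $\lambda$ is bounded, $|B_1(p)|$ is bounded away from zero, and the potentials are equicontinuous on $B_R(p)$ for each $R$.
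\end{cor}

The next result completes our answer to Question \ref{ques}. It shows that (a) does not follow from (b) and (c), so that Theorem \ref{main} covers new degenerations even for gradient solitons with Lipschitz potentials. It also shows that, unlike for Ricci shrinkers \cite{LLW}, the entropy alone does not give compactness.

\begin{thm}[Examples]\label{examples}
There are two sequences of pointed steady gradient $G_2$-solitons on $\Lambda^2_-\mathbb{CP}^2$, both satisfying {\rm(c)} with a fixed $\underline\nu$, such that
\begin{enumerate}[label=(\roman*)]
\item in the first, $\sup|\nabla f_i|\to0$ and $S(p_i)\to-\infty$;
\item in the second, $p_i$ is a minimum point of $f_i$ and no subsequence converges in the pointed Gromov--Hausdorff sense.
\end{enumerate}
\end{thm}

Finally, the smooth compactness theorem \cite[Theorem 1.10]{LMZ} extends to the new class.

\begin{thm}[Pointed $C^\infty$ compactness]\label{smooth}
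In Theorem \ref{main}, suppose also that $\sup_i\int_{B_R(p_i)}|Rm_i|^{7/2}dv_i<\infty$ for every $R$. Then $\cS=\emptyset$.
\end{thm}

\begin{rem}
The definition of a conifold in \cite{LMZ} includes two properties which are not asserted in Theorem \ref{main}. One is that $f_\infty$ is locally Lipschitz; this is immediate whenever (b) holds. The other is the strong geodesic convexity of $\cR$, which is obtained there from (a) through \cite{HLW}. Without (a) we prove only the weaker property (ii). We also leave open the endpoint $q=4$ in (iii), and the case of potentials which are bounded but not equicontinuous.
\end{rem}

The proof rests on two formulas for a soliton:
\[
Ric+\tfrac12L_Xg\ge-\tfrac13(\lambda+|T|^2)g,\qquad \dv X=\tfrac23|T|^2-\tfrac73\lambda .
\]
The term which spoils the Bakry--\'Emery bound is thus a divergence. We use \eqref{circ} to show that $|T|^2+|X|^2$ has a uniformly small potential on small balls, and we cancel the bad term by a conformal change. This needs a Sobolev inequality, which is not assumed and is obtained by induction on the scale. The outcome is a comparison theorem in the exact dimension seven, with a small multiplicative error. A second induction on the scale shows that blow-up limits are non-collapsed RCD spaces. The $G_2$-structure then excludes singularities of codimension less than four.

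\begin{rem}
Several ideas are borrowed. Carron, Mondello and Tewodrose developed a structure theory under Kato bounds on the Ricci curvature \cite{CMT1}, and showed that such a bound can be traded for a Bakry--\'Emery bound by a conformal change \cite{CMT2}. Proposition \ref{conformal} is a local version of that device with a non-gradient drift. Lemma \ref{ode} is a two-point form of the integration by parts of Wei--Wylie \cite{WW} and Yang \cite{Yang}. The $\eps$-regularity argument is Anderson's \cite{And}. The use of special holonomy to exclude singular strata goes back to Cheeger \cite{Che} and Cheeger--Tian \cite{CT}. For bounded Ricci curvature, estimates of type (iii) are due to Cheeger--Naber \cite{CN1,CN2}. The solitons in Theorem \ref{examples} are rescalings of those of Haskins--Nordstr\"om \cite{HN}.
\end{rem}

\section{\texorpdfstring{$G_2$}{G2}-solitons}

\subsection{Torsion and curvature}
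We write $\tri=\dv\nabla$ and $\psi=*\vphi$. A closed $G_2$-structure has skew-symmetric torsion $T$ and satisfies \cite[Section 2]{LW}
\begin{equation}\label{torsion}
S=-|T|^2,\qquad\nabla\vphi=T*\psi,\qquad\nabla T=Rm*\vphi+T*T*\vphi .
\end{equation}
If $T=0$, then $g$ is Ricci-flat and its holonomy lies in $G_2$. On a soliton we have \cite[Proposition 9.4]{LW}
\begin{equation}\label{ric}
Ric+\tfrac12L_Xg=-\tfrac13(\lambda+|T|^2)g+A,\qquad A_{ij}=2T_{ik}{T_j}^k .
\end{equation}
The tensor $A$ is non-negative and has trace $2|T|^2$. The trace of \eqref{ric} is therefore
\begin{equation}\label{div}
\dv X=\tfrac23|T|^2-\tfrac73\lambda .
\end{equation}
Applying $2\dv-\nabla\operatorname{tr}$ to \eqref{ric} and using the Bianchi identity gives
\begin{equation}\label{lapX}
\tri X+Ric(X)=T*\nabla T .
\end{equation}

\subsection{Small balls}
The rescaling $(s^{-3}\vphi,s^{-2}g,s^2X,s^2\lambda)$ of a soliton is a soliton with the same $1$-form $X^\flat$. The following notions are therefore scale invariant.

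\begin{defn}
A ball $B_r(x)$ is \emph{$\delta$-small} if $r^2|\lambda|\le\delta$ and $|\int_\gamma X^\flat|\le\delta$ for every piecewise smooth curve $\gamma$ in $B_r(x)$ of length at most $r$. It is a \emph{$(\delta,\kappa)$-ball} if, in addition, $|B_s(y)|\ge\kappa s^7$ for all $y\in B_r(x)$ and $s\le r$.
\end{defn}

Both properties pass to balls of smaller radius contained in $B_r(x)$. In $\cN(L,\Theta)$, given $R$ and $\delta$, there is $r=r(R,\delta,L,\Theta)>0$ such that $B_r(x)$ is $\delta$-small for all $x\in B_R(p)$.

\begin{lem}\label{decomp}
If $B=B_1(x)$ is $\delta$-small, then on $B$ we can write $X=\nabla f+Y$, where $f$ is locally Lipschitz, $-\delta\le f\le0$, and $|Y|\le\delta$ almost everywhere.
\end{lem}

\begin{proof}
Let $f(y)$ be the infimum of $\int_\gamma X^\flat+\delta\,\mathrm{length}(\gamma)$ over all curves in $B$ ending at $y$. The constant curve gives $f\le0$. A curve of length $\ell$ can be cut into at most $\ell+1$ pieces of length at most $1$, so $f\ge-\delta$. If $\sigma$ is a curve in $B$ from $y$ to $z$, then
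\[
f(z)-f(y)\le\int_\sigma X^\flat+\delta\,\mathrm{length}(\sigma).
\]
Hence $f$ is locally Lipschitz, and $|df-X^\flat|\le\delta$ wherever $f$ is differentiable.
\end{proof}

\subsection{The regularity scale}
Define
\[
\rho(x)=\sup\big\{r>0:\ r^2(|Rm|+|\lambda|)+r|X|\le1\text{ on }B_r(x)\big\}.
\]
This function scales like a length, and is either $1$-Lipschitz or identically $+\infty$.

\begin{lem}[Interior estimates]\label{interior}
Suppose that $\rho(x)\ge1$ and $|B_1(x)|\ge\kappa$. Then there are harmonic coordinates on a ball about $x$ of radius $c(\kappa)$ in which $g$, $g^{-1}$, $\vphi$ and $X$ have $C^k$ norms at most $C(k,\kappa)$ for all $k$.
\end{lem}

\begin{proof}
Fix $p>7$. By \cite{CGT} and \cite{And}, there are harmonic coordinates of definite size in which $g$ and $g^{-1}$ are bounded in $W^{2,p}$. The tensors $\vphi$, $T$ and $X$ are bounded pointwise.

Suppose that $g$ is bounded in $W^{k+1,p}$ for some $k\ge1$. Then the Christoffel symbols are bounded in $W^{k,p}$ and $Rm$ in $W^{k-1,p}$. The last two equations in \eqref{torsion} express $\partial\vphi$ and $\partial T$ in terms of these quantities and of $\vphi$ and $T$. So $\vphi$ and $T$ are bounded in $W^{k,p}$. Interior $L^p$ estimates for \eqref{lapX} then bound $X$ in $W^{k+1,p}$ on a smaller ball, and \eqref{ric} bounds $Ric$ in $W^{k,p}$. In harmonic coordinates,
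\[
g^{ab}\partial_a\partial_bg=-2Ric+Q(g,\partial g),
\]
with $Q$ quadratic in $\partial g$. Hence $g$ is bounded in $W^{k+2,p}$. The lemma follows by induction, with the radii decreasing to a positive limit.
\end{proof}

\begin{rem}[The regular part of a limit]\label{regpart}
Suppose that a sequence of solitons converges to $(Z,d,m)$ in the pointed measured Gromov--Hausdorff sense, with the Riemannian volumes as measures. Suppose also that $|B_s(y)|\ge\kappa s^7$ for small $s$, uniformly on bounded sets. After passing to a subsequence, the regularity scales converge to a function $\rho_\infty:Z\to[0,\infty]$. We put
\[
\cR=\{\rho_\infty>0\},\qquad\cS=\{\rho_\infty=0\}.
\]
By Lemma \ref{interior} and the local Cheeger--Gromov theorem \cite[Chapter 11]{Pet}, the open set $\cR$ is a smooth manifold, and a further subsequence of $(\vphi_i,g_i,X_i)$ converges smoothly on it. In suitable $g_i$-orthonormal frames, $\vphi_i$ is the standard $3$-form. So the limit form is positive and induces the limit metric, and the limit is a soliton. On $\cR$, the measure $m$ is the Riemannian volume and $d$ is locally the Riemannian distance.
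\end{rem}

\subsection{Examples: proof of Theorem \ref{examples}}
The entropy $\nu(\Omega,g,\tau_0)$ is the infimum of
\[
W=\tau\int(4|\nabla h|^2+Sh^2)-\int h^2\log h^2-\tfrac72\log(4\pi\tau)-7
\]
over $0<\tau\le\tau_0$ and $h\in W_0^{1,2}(\Omega)$ with $\int h^2=1$.

\begin{lem}\label{entropy}
Suppose that for all $h\in C_c^\infty(M)$,
\begin{equation}\label{sobhardy}
\|h\|_{14/5}^2\le C_S\int|\nabla h|^2,\qquad\int|T|^2h^2\le3\int|\nabla h|^2 .
\end{equation}
Then every rescaling of $g$ satisfies {\rm(c)}, with $\underline\nu$ depending only on $C_S$.
\end{lem}

\begin{proof}
The hypotheses are scale invariant. Put $D=\int|\nabla h|^2$. Jensen's inequality gives $\int h^2\log h^2\le\frac72\log\|h\|_{14/5}^2\le\frac72\log(C_SD)$. Hence
\[
W\ge\tau D-\tfrac72\log(4\pi C_S\tau D)-7,
\]
and the right side is bounded below as a function of $\tau D>0$.
\end{proof}

We use the $SU(3)$-invariant steady gradient solitons of \cite[Theorems B and G]{HN}. They have
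\[
g=dt^2+a_1^2g_1+a_2^2g_2+a_3^2g_3,\qquad X=u(t)\partial_t,
\]
where the $g_j$ are invariant forms on the three isotropy summands of $SU(3)/T^2$. The singular orbit $\mathbb{CP}^2$ is at $t=0$, and we take $p$ on it.

For a steady soliton the $2$-form $-2T-i_X\vphi$ is closed. In the invariant setting this means that its three coefficients are constants $c_j$ with zero sum, and smoothness at $t=0$ requires $(c_1,c_2,c_3)=(0,c,-c)$. With $P=a_1a_2a_3$, the equations of \cite[Section 5]{HN} become
\begin{equation}\label{HN}
\begin{gathered}
(\log a_j^2)'=u+\frac{c_j}{a_j^2}+\frac{a_1^2+a_2^2+a_3^2-2a_j^2}{P},\\
u=\frac c3\big(a_3^{-2}-a_2^{-2}\big),\qquad |T|^2=\frac12\sum_j\Big(u+\frac{c_j}{a_j^2}\Big)^2 .
\end{gathered}
\end{equation}
There is a family of solutions with $a_2(0)=a_3(0)=1$, depending continuously on $c$ on bounded ranges of $t$, and complete for $c^2\le9/2$. For $c=0$ it is the asymptotically conical Bryant--Salamon metric, for which $a_2=a_3$ and $a_1/a_2\to1$ at infinity.

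\subsubsection{The first sequence}
Choose $t_0$ such that $\max a_j^2<2\min a_j^2$ and $P>2$ at $t_0$ when $c=0$. The same then holds for small $c>0$. Summing \eqref{HN} gives $P'=\frac12\sum a_j^2$, so $P$ increases.

Suppose that there is a first time after $t_0$ at which $a_k^2=2a_l^2$ for some $k,l$. There $P\le2a_l^3$, so $a_l\ge1$. For $c<1/2$ we get
\[
\Big(\log\frac{a_k^2}{a_l^2}\Big)'=\frac{c_k}{a_k^2}-\frac{c_l}{a_l^2}-\frac{2a_l^2}{P}\le\frac{2c}{a_l^2}-\frac1{a_l}<0,
\]
which is impossible. Thus the $a_j$ remain comparable on $[t_0,\infty)$, and the equation for $P$ shows that they are comparable to $t$, uniformly in $c$. It follows that the metrics are uniformly bi-Lipschitz to the Bryant--Salamon metric, that $|T|\le Cc(1+t)^{-2}$, and that
\[
\theta_c:=\sup_t|a_3^{-2}-a_2^{-2}|\longrightarrow0\quad\text{as }c\to0 .
\]

The Bryant--Salamon metric is Ricci-flat with Euclidean volume growth, so it satisfies the Euclidean Sobolev inequality \cite[Chapter 3]{SC}. This gives the first inequality in \eqref{sobhardy}, uniformly in $c$. The second follows for small $c$ from H\"older's inequality, since $\|T\|_7\le Cc$.

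We have $|T|^2(p)=c^2$, so $\theta_c>0$ by \eqref{div}. Also $|X|\le c\theta_c/3$. After the metric is multiplied by $c^2\theta_c$, these become
\[
|X|\le\tfrac13\sqrt{\theta_c},\qquad S(p)=-\theta_c^{-1}.
\]
Letting $c\to0$ and using Lemma \ref{entropy} proves (i).

\subsubsection{The second sequence}
Up to scale, the member with $c^2=9/2$ is
\[
a_1=2\sinh\tfrac t2,\qquad a_2=\sqrt{1+e^t},\qquad a_3=\sqrt{1+e^{-t}},\qquad u=\tanh\tfrac t2 .
\]
Its volume density is $P^2=4\sinh^2t$, and \eqref{div} gives $|T|^2=\frac94+\frac34u^2$. In particular $3|X|^2\le|T|^2$. For $h\in C_c^\infty(M)$, we get from \eqref{div}
\[
\int|T|^2h^2=-3\int h\langle X,\nabla h\rangle\le\sqrt3\Big(\int|T|^2h^2\Big)^{1/2}\Big(\int|\nabla h|^2\Big)^{1/2}.
\]
This is the second inequality in \eqref{sobhardy}. It also gives $\int h^2\le\frac43\int|\nabla h|^2$.

The eigenvalues $u'$ and $ua_j'/a_j$ of $\nabla X$ are bounded, so $Ric$ is bounded by \eqref{ric}. Consider the fibration $SU(3)/T^2\to\mathbb{CP}^2$ whose fibre $S^2$ is tangent to the third summand. In local trivialisations, and for $t\ge1$, the metric is uniformly bi-Lipschitz to $dt^2+e^tg_{\mathbb{CP}^2}+g_{S^2}$. Hence the volumes of unit balls have a positive lower bound.

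By Varopoulos' theorem \cite[Theorem 3.2]{Heb}, these two facts imply that $W^{1,2}(M)$ embeds in $L^{14/5}(M)$. Together with the bound for $\int h^2$, this gives the first inequality in \eqref{sobhardy}. So the metrics $i^{-2}g$ satisfy (c) uniformly.

On the other hand, $|B_R(p)|\ge C^{-1}e^{2R}$ for large $R$. By Bishop's inequality, every ball of radius $s$ has volume at most $Ce^{Ks}$, for some $K$. The number of balls of radius $R/K$ needed to cover $B_R(p)$ therefore tends to infinity with $R$. Thus no subsequence of $(M,i^{-2}g,p)$ converges. Since $u\ge0$, the potential is minimal at $p$. This proves (ii). \qed

\section{Compactness of \texorpdfstring{$G_2$}{G2}-solitons}

\subsection{Comparison geometry}
For a probability measure $\mu$ whose absolutely continuous part with respect to a measure $m$ is $\varrho\,m$, put
\[
U_N(\mu)=\int\varrho^{1-1/N}dm .
\]

\begin{thm}[Comparison theorem]\label{comparison}
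There are absolute constants $\delta_0,C_*,C>0$, with $C_*\delta_0\le1/100$, such that the following holds. Let $B_{20r}(x)$ be $\delta$-small with $\delta\le\delta_0$, and put $\eps=C_*\delta$. Then there is a smooth metric $\bar g$ on $M$, with $g\le\bar g\le e^{2\eps}g$, and the following hold for all $y\in B_r(x)$ and $s\le r$.
\begin{enumerate}
\item For $0<t\le s$ we have $t^{-7}|B_t(y)|\ge e^{-\eps}s^{-7}|B_s(y)|$. In particular, $|B_s(y)|\le e^\eps\omega_7s^7$.
\item Let $\gamma_{ab}$ be the minimising $\bar g$-geodesic from $a$ to $b$, which is unique for almost every pair. For measurable $E_0,E_1\subset B_s(y)$ and $h\ge0$,
\[
\int_{E_0\times E_1}\Big(\int_{\gamma_{ab}}h\Big)\,da\,db\le Cs\,(|E_0|+|E_1|)\int_{B_{3s}(y)}h .
\]
\item Let $\mu_0,\mu_1$ be absolutely continuous probability measures supported in $B_r(x)$, and let $\mu_t$ be the $W_2$-geodesic between them for $\bar g$. With $m=dv_{\bar g}$, for all $N\ge7$,
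\[
U_N(\mu_t)\ge e^{-\eps}\big[(1-t)U_N(\mu_0)+tU_N(\mu_1)\big].
\]
\end{enumerate}
\end{thm}

Here $\omega_7$ is the volume of the Euclidean unit ball. We first prove the theorem assuming a Sobolev inequality, and then remove that assumption. Given a constant $C_0$, call $B=B_s(y)$ a \emph{Sobolev ball} if
\begin{equation}\label{sob}
\Big(\fint_B|h|^{5/2}\Big)^{4/5}\le C_0\fint_B\big(s^2|\nabla h|^2+h^2\big)\qquad\text{for all }h\in W_0^{1,2}(B).
\end{equation}

\subsubsection{A potential for the torsion}

\begin{lem}\label{potential}
Let $B=B_1(x)$ be a $\delta$-small Sobolev ball, with $\delta\le1/4$. Put $V=|T|^2+|X|^2$. Then there is a smooth function $v$ on $B$ with
\[
-\tri v+v=V,\qquad0\le v\le C(C_0)\,\delta .
\]
\end{lem}

\begin{proof}
Let $v\in W_0^{1,2}(B)$ be the weak solution of the equation. It is smooth in $B$ and non-negative.

Write $X=\nabla f+Y$ as in Lemma \ref{decomp}. Then $\frac34\le e^f\le1$ and
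\[
\langle\nabla f,X\rangle=\langle X-Y,X\rangle\ge\tfrac23|X|^2-\tfrac34\delta^2 .
\]
By \eqref{div},
\[
\dv(e^fX)=e^f\big(\tfrac23|T|^2-\tfrac73\lambda+\langle\nabla f,X\rangle\big)\ge\tfrac12V-3\delta .
\]
Put $w=v+2(e^f-1)$, so that $v-2\delta\le w\le v$. Since $e^fX=\nabla e^f+e^fY$, we have in the weak sense
\[
-\tri w+w\le2\dv(e^fY)+6\delta .
\]
For $k\ge6\delta$, the function $h=(w-k)_+$ satisfies $0\le h\le v$, so it lies in $W_0^{1,2}(B)$. Testing with it gives $\int(|\nabla h|^2+h^2)\le2\delta\int|\nabla h|$, and hence
\[
\int_B(|\nabla h|^2+h^2)\le4\delta^2\,|\{w>k\}| .
\]
Put $\alpha(k)=|\{w>k\}|/|B|\le1$. By \eqref{sob},
\[
\alpha(l)\le\Big(\frac{2\sqrt{C_0}\,\delta}{l-k}\Big)^{5/2}\alpha(k)^{5/4}\qquad\text{for }l>k\ge6\delta .
\]
Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} now gives $w\le(6+64\sqrt{C_0})\delta$.
\end{proof}

\subsubsection{Conformal transformation}

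\begin{prop}\label{conformal}
In Lemma \ref{potential}, suppose that $\delta$ is so small that $14v\le1/3$. Put
\[
\phi=\tfrac17\log(1+14v),\qquad\bar g=e^{2\phi}g .
\]
Then $0\le\phi\le C(C_0)\delta$. Along every $\bar g$-geodesic $\gamma:[0,1]\to B$ of length at most $1$ there is a smooth function $\zeta$ with
\begin{equation}\label{zeta}
\overline{Ric}(\gamma',\gamma')\ge-\zeta'',\qquad|\zeta|\le C(C_0)\,\delta .
\end{equation}
\end{prop}

\begin{proof}
We have $0\le\phi\le2v$ and
\begin{equation}\label{lapphi}
-\tri\phi=\frac{2(V-v)}{1+14v}+7|\nabla\phi|^2\ge\tfrac32V-2v+7|\nabla\phi|^2 .
\end{equation}
Let $\xi=X^\flat+5\,d\phi$, and let $e$ be a $g$-unit vector. In dimension seven the conformal transformation laws are
\begin{align*}
\overline{Ric}(e,e)&=Ric(e,e)-5\nabla^2\phi(e,e)+5\,d\phi(e)^2-\tri\phi-5|\nabla\phi|^2,\\
(\bar\nabla_e\xi)(e)&=(\nabla_e\xi)(e)-2\,d\phi(e)\,\xi(e)+\langle d\phi,\xi\rangle .
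\end{align*}
The Hessian of $\phi$ cancels in the sum. Using \eqref{ric} and $A\ge0$, we obtain
\begin{align*}
\overline{Ric}(e,e)+(\bar\nabla_e\xi)(e)
&=(Ric+\tfrac12L_Xg)(e,e)-\tri\phi+\langle X,\nabla\phi\rangle\\
&\qquad-5\,d\phi(e)^2-2\,d\phi(e)\langle X,e\rangle\\
&\ge-\tfrac13\delta-\tfrac13|T|^2-\tri\phi-5|\nabla\phi|^2-3|X||\nabla\phi| .
\end{align*}
Now $3|X||\nabla\phi|\le2|\nabla\phi|^2+\frac98|X|^2$. By \eqref{lapphi}, the right side is at least $-K$, where $K=\frac13\delta+2\sup v$. Since $g\le\bar g$, the function
\[
\zeta(t)=\int_{\gamma|_{[0,t]}}\xi+\tfrac12K|\gamma'|_{\bar g}^2\,t^2
\]
satisfies the first inequality in \eqref{zeta}. The $g$-length of $\gamma$ is at most $1$, so $|\zeta|\le\delta+5\sup\phi+K$.
\end{proof}

\subsubsection{Jacobian comparison}

\begin{lem}\label{ode}
Let $J\ge0$ be continuous on $[0,1]$, and smooth and positive on $(0,1)$. Suppose that
\[
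(\log J)''+\tfrac17\big((\log J)'\big)^2\le\zeta'',\qquad|\zeta|\le\eta .
\]
Then $J(t)^{1/7}\ge e^{-\eta}\big[(1-t)J(0)^{1/7}+tJ(1)^{1/7}\big]$.
\end{lem}

\begin{proof}
By passing to subintervals, we may assume that $J$ is smooth and positive on $[0,1]$. Let $w$ be the affine function which agrees with $J^{1/7}$ at the endpoints. After reversing $t$ if necessary, $w'\ge0$.

The function $b=\log(J/w^7)$ vanishes at the endpoints and satisfies
\[
b''+2\frac{w'}wb'+\frac17b'^2\le\zeta'' .
\]
Hence $(w^2b')'\le w^2\zeta''$. Put
\[
\beta(t)=\zeta(t)-\frac{2w'}{w(t)}\int_0^t\zeta .
\]
Direct differentiation gives $(w^2\beta')'=w^2\zeta''$. Also $|\beta|\le3\eta$, because $0\le tw'\le w(t)$. Since $(w^2(b-\beta)')'\le0$, the function $b-\beta$ attains its minimum at an endpoint. Thus $b\ge-6\eta$.
\end{proof}

\begin{prop}\label{conditional}
Let $B_{10r}(x)$ be a $\delta$-small Sobolev ball, with $\delta\le\delta(C_0)$. Then the conclusions of Theorem \ref{comparison} hold with $\eps=C(C_0)\delta\le1/100$. The constant in {\rm(2)} is independent of $C_0$.
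\end{prop}

\begin{proof}
Scale so that $10r=1$. Multiply $\phi$ by a cut-off function which is supported in $B_1(x)$ and equals $1$ on $B_{1/2}(x)$. This defines a complete metric $\bar g$ on $M$. Its distances and volumes differ from those of $g$ by factors $e^{O(\delta)}$, where the implied constants depend on $C_0$. Minimising $\bar g$-geodesics between points of $B_{1/5}(x)$ have length at most $1/2$ and stay in $B_{1/2}(x)$. So \eqref{zeta} holds along them.

The Jacobians $J$ used below satisfy the standard inequality \cite[Chapter 14]{Vil}
\[
(\log J)''+\tfrac17\big((\log J)'\big)^2+\overline{Ric}(\gamma',\gamma')\le0 .
\]
Lemma \ref{ode} therefore applies to them with $\eta=O(\delta)$.

Fix $a$ and $0<\theta\le1$. Off the cut locus of $a$, the map $b\mapsto\gamma_{ab}(\theta)$ is injective. Its Jacobian $J(\theta)$ has $J(0)=0$ and $J(1)=1$, so
\begin{equation}\label{mcp}
J(\theta)\ge e^{-O(\delta)}\theta^7 .
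\end{equation}
For $a=y$, this map sends $B_s(y)$ into $B_t(y)$ when $\theta=e^{-O(\delta)}t/s$. This proves (1).

For (2) we follow Cheeger--Colding \cite{CC}. The geodesics concerned have length at most $3s$ and lie in $B_{3s}(y)$. For $\theta\ge1/2$, changing variables by \eqref{mcp} gives
\[
\int_{E_1}h(\gamma_{ab}(\theta))\,db\le C\int_{B_{3s}(y)}h .
\]
For $\theta\le1/2$ the same holds with the roles of $a$ and $b$ exchanged. Integrating over $\theta$ and the remaining endpoint gives (2).

For (3), write $\mu_t=\varrho_t\,dv_{\bar g}$. By \cite{CMS}, $\mu_t$ is the image of $\mu_0$ under a map $F_t$ which moves points along minimising geodesics, and whose Jacobian satisfies $\varrho_t(F_t)J(t)=\varrho_0$ almost everywhere. Hence
\[
U_N(\mu_t)=\int\varrho_0^{1-1/N}J(t)^{1/N}dv_{\bar g}.
\]
By concavity of $z\mapsto z^{7/N}$, Lemma \ref{ode} remains true with $1/N$ in place of $1/7$ in its conclusion. Integrating it gives (3).
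\end{proof}

\subsubsection{The Sobolev inequality}

\begin{lem}\label{net}
Suppose that $|B_t(z)|\ge\frac12(t/s)^7|B_s(z)|$ for all $z\in B_R(y)$ and $t\le s\le r$. Then
\[
|B_t(z)|\ge c(R/r)\,(t/r)^7|B_R(y)|\qquad\text{for all }z\in B_R(y),\ t\le r .
\]
\end{lem}

\begin{proof}
Take a maximal $r/10$-separated subset of $B_R(y)$ containing $y$. Call two of its points neighbours if their distance is at most $3r/10$. By the hypothesis, each point has a bounded number of neighbours, and the balls of radius $r/10$ about neighbours have comparable volumes. Following a geodesic to $y$, we join each point to $y$ by a chain of at most $C(R/r)$ neighbours. So the set has at most $C(R/r)$ points, and all these balls have comparable volumes. They cover $B_R(y)$, and the lemma follows.
\end{proof}

\begin{lem}\label{bootstrap}
There is an absolute constant $C_1$ with the following property. Suppose that {\rm(1)} and {\rm(2)} of Theorem \ref{comparison} hold, with $r=s/20$ and $\eps\le1/100$, for balls centred at each point of $B=B_s(y)$. Then $B$ satisfies \eqref{sob} with constant $C_1$.
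\end{lem}

\begin{proof}
Scale so that $s=1$, and take all norms on $B$ with respect to $dv/|B|$. For $h\in C_c^\infty(B)$, $z\in B$ and $t\le t_0=1/200$, put
\[
h_t(z)=\fint_{B_t(z)}h,\qquad G_t(z)=\Big(\fint_{B_{3t}(z)}|\nabla h|^2\Big)^{1/2}.
\]
Apply (2) to $|\nabla h|$ with $E_0=B_t(z)$ and $E_1=B_{t/2}(z)$. Together with (1), this gives $|h_t-h_{t/2}|\le CtG_t$.

By (1) and Fubini's theorem, $\|G_t\|_2\le C\|\nabla h\|_2$. By Lemma \ref{net},
\[
\|G_t\|_\infty\le Ct^{-7/2}\|\nabla h\|_2,\qquad\|h_{t_0}\|_\infty\le C\|h\|_2 .
\]
Interpolation gives $\|G_t\|_{5/2}\le Ct^{-7/10}\|\nabla h\|_2$. Summing over $t=2^{-k}t_0$, we conclude that
\[
\|h\|_{5/2}\le C\|h\|_2+C\sum_k2^{-3k/10}\|\nabla h\|_2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{comparison}}
Fix an absolute constant $C_0\ge C_1$, so large that all sufficiently small balls centred in a compact subset of any smooth $7$-manifold are Sobolev balls. This is possible by the Euclidean Sobolev inequality. Let $\delta_0$ be the constant $\delta(C_0)$ of Proposition \ref{conditional}. Scale so that $10r=1$. By that proposition, it is enough to show that $B_1(x)$ is a Sobolev ball.

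Consider a ball $B_s(y)$ with $d(x,y)+2s\le2$. Each ball $B_{s/2}(z)$ with $z\in B_s(y)$ satisfies $d(x,z)+s\le2$, and so is $\delta$-small. If all of these are Sobolev balls, then $B_s(y)$ is one too, by Proposition \ref{conditional} and Lemma \ref{bootstrap}.

Thus, if $B_1(x)$ were not a Sobolev ball, there would be balls of radius $2^{-k}$ in $B_2(x)$, for every $k$, which are not Sobolev balls. This contradicts the choice of $C_0$. \qed

\subsection{Proof of Theorem \ref{weak}}
Given $R\ge1$, choose $r_0=r_0(R,L,\Theta)\le1$ such that $B_{20r_0}(z)$ is $\delta_0$-small for all $z\in B_R(p)$. Theorem \ref{comparison} and Lemma \ref{net} give
\begin{equation}\label{volume}
c(R,L,\Theta)\,t^7|B_R(p)|\le|B_t(z)|\le2\omega_7t^7\qquad\text{for }z\in B_R(p),\ t\le r_0 .
\end{equation}
Hence the number of disjoint balls of any given radius in $B_R(p)$ is uniformly bounded, and so is the ratio $|B_R(p)|/|B_1(p)|$. The result follows from Gromov's precompactness theorem and weak compactness of measures. \qed

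\section{Conifold compactness}

\subsection{Epsilon-regularity}

\begin{lem}[Point-picking]\label{pick}
Suppose that $x_i\in M_i$ and $\rho(x_i)\to0$. Then there are points $y_i$ and numbers $R_i\to\infty$ such that $d(x_i,y_i)\to0$, $\rho_i:=\rho(y_i)\to0$, and $\rho\ge\rho_i/2$ on $B_{R_i\rho_i}(y_i)$.
\end{lem}

\begin{proof}
Put $b_i=\rho(x_i)^{1/2}$. Let $y_i$ minimise $\rho(y)/(b_i-d(x_i,y))$ on $B_{b_i}(x_i)$, and put $D_i=b_i-d(x_i,y_i)$. Then $\rho_i\le b_iD_i$, and $\rho\ge\rho_i/2$ on $B_{D_i/2}(y_i)$. Take $R_i=D_i/(2\rho_i)$.
\end{proof}

\begin{thm}[Epsilon-regularity]\label{epsreg}
There is an absolute constant $\eps_0\in(0,1)$ such that, if $B_{40r}(x)$ is $\eps_0$-small and $|B_r(x)|\ge(1-\eps_0)\omega_7r^7$, then $\rho(x)\ge\eps_0r$.
\end{thm}

\begin{proof}
Suppose not, and take counterexamples $(M_i,x_i)$ with $r=1$ and constants $\eps_i\to0$. Let $y_i$ be given by Lemma \ref{pick}. If $d(x_i,y)=o(1)$, then a ball of radius $1+o(1)$ about $y$ contains $B_1(x_i)$. By Theorem \ref{comparison}(1),
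\[
|B_s(y)|\ge(1-o(1))\,\omega_7s^7\qquad\text{for all }s\le1 .
\]
Rescale so that $\rho(y_i)=1$. By Lemma \ref{interior}, a subsequence converges smoothly to a complete steady soliton. In the limit, $X^\flat$ has zero integral along every curve, so $X=0$. By \eqref{div}, $T=0$, and the limit is Ricci-flat. Its balls have at least Euclidean volume, so it is $\R^7$ by Bishop--Gromov. Smooth convergence now forces $\rho(y_i)\to\infty$, a contradiction.
\end{proof}

\subsection{Blow-up limits}

\begin{defn}
A \emph{$\kappa$-model} is a pointed measured Gromov--Hausdorff limit $(Z,d,m,z)$ of solitons $(M_i,d_i,dv_i,x_i)$ in which $B_{R_i}(x_i)$ is a $(\delta_i,\kappa)$-ball, with $R_i\to\infty$ and $\delta_i\to0$.
\end{defn}

By Theorem \ref{comparison}(1), every such sequence of solitons has a convergent subsequence. Every $\kappa$-model satisfies
\begin{equation}\label{ahlfors}
\kappa s^7\le m(B_s(y))\le\omega_7s^7\qquad\text{for all }y\in Z,\ s>0 .
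\end{equation}
The class of $\kappa$-models is closed under rescaling, under change of basepoint and, by a diagonal argument, under limits.

Write $Z=\cR\sqcup\cS$ as in Remark \ref{regpart}. On $\cR$ we have $\lambda=0$ and $X=0$, so the $G_2$-structure is torsion-free. Theorem \ref{epsreg} gives
\begin{equation}\label{epsmodel}
m(B_s(y))>(1-\eps_0)\omega_7s^7\quad\Longrightarrow\quad\rho_\infty(y)\ge\eps_0s .
\end{equation}
Hence $\cR$ is exactly the set of points at which $m$ has density $1$.

Recall that a space is $\mathrm{CD}(0,7)$ if any two absolutely continuous probability measures of bounded support are joined by a $W_2$-geodesic of such measures satisfying
\begin{equation}\label{CD}
U_N(\mu_t)\ge(1-t)U_N(\mu_0)+tU_N(\mu_1)\qquad\text{for all }N\ge7;
\end{equation}
see \cite{St,LV}. It is $\mathrm{ncRCD}(0,7)$ if, moreover, its Cheeger energy is quadratic and $m=\cH^7$. We use the following results of De Philippis and Gigli on $\mathrm{ncRCD}(0,7)$ spaces.
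\begin{enumerate}[label=(R\arabic*)]
\item Those with $\cH^7(B_1(z))\ge\kappa$ form a compact class in the pointed measured Gromov--Hausdorff topology \cite[Theorem 1.2]{DG2}.
\item The density is at most $1$. It equals $1$ exactly at the points with tangent cone $\R^7$, and almost every point is of this kind \cite[Corollary 1.7, Theorem 1.8]{DG2}.
\item If $s^{-7}\cH^7(B_s(z))$ is constant, then the space is a metric cone with vertex $z$. In particular all tangent spaces are metric cones \cite[Theorem 1.1]{DG1}.
\item The points at which no tangent cone splits off $\R^{k+1}$ form a set of Hausdorff dimension at most $k$ \cite[Theorem 1.8]{DG2}.
\end{enumerate}

\begin{prop}\label{rcd}
Every $\kappa$-model is an $\mathrm{ncRCD}(0,7)$ space.
\end{prop}

\begin{proof}
\textbf{Step 1: every model is $\mathrm{CD}(0,7)$.}
This is the usual stability argument. Let $\bar g_i$ be given by Theorem \ref{comparison} with $r=R_i/20$. The ratios of distances and of volume forms for $\bar g_i$ and $g_i$ tend uniformly to $1$. Realise the convergence inside a proper metric space $Y$.

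Suppose first that $\mu_j=\varrho_jm$ for $j=0,1$, with $0\le\varrho_j\in C_c(Y)$. Let $\mu_j^i$ be the normalisation of $\varrho_j\,dv_{\bar g_i}$. Then $\mu_j^i\to\mu_j$ and $U_N(\mu_j^i)\to U_N(\mu_j)$. The geodesics $\mu_t^i$ are supported in a fixed compact set, and they subconverge to a $W_2$-geodesic $\mu_t$ in $Z$. The functional $U_N$ is jointly upper semicontinuous in $\mu$ and the reference measure \cite[Appendix B]{LV}. So Theorem \ref{comparison}(3) gives \eqref{CD}.

General densities with bounded support are treated by approximation in $L^1(m)$ and the same limiting argument. Letting $N\to\infty$ in \eqref{CD} shows that $\mu_t$ is absolutely continuous.

\textbf{Step 2: a model with $m(\cS)=0$ is $\mathrm{ncRCD}(0,7)$.}
The Cheeger energy is the lower semicontinuous envelope in $L^2(m)$ of the functional $\frac12\int(\operatorname{lip}h)^2dm$ on Lipschitz functions \cite{AGS}. If $m(\cS)=0$, then by Rademacher's theorem this functional equals $\frac12\int_\cR|\nabla h|^2dv$. It is a quadratic form, and hence so is its envelope. Also $m=\cH^7$ on $\cR$, and $\cH^7(\cS)=0$ by \eqref{ahlfors}.

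\textbf{Step 3: good balls.}
By (R1) and (R2) there is $\sigma=\sigma(\kappa)\in(0,1)$ with the following property. In every $\mathrm{ncRCD}(0,7)$ space with $\cH^7(B_1(z))\ge\kappa$, there are $y\in B_{1/2}(z)$ and $s\ge\sigma$ with
\[
\cH^7(B_s(y))>(1-\eps_0)\omega_7s^7 .
\]
Put $\eta=\eps_0\sigma/2$. Call a ball of radius $s$ in a soliton \emph{good} if it contains a point where $\rho>\eta s$, and \emph{bad} otherwise.

Suppose that a model is the limit of a sequence in which, for every $R$ and all large $i$, all balls of radius at most $1/2$ centred in $B_R(x_i)$ are good, or more generally in which every ball of $Z$ of radius at most $1/2$ is a limit of good balls. Then for $y\in Z$ and $s\le1/2$, the ball $B_{2s}(y)$ contains a ball of radius $\eta s$ lying in $\cR$. By \eqref{ahlfors}, $\cS$ has no points of density. Lebesgue's theorem gives $m(\cS)=0$, and the model is $\mathrm{ncRCD}(0,7)$ by Step 2.

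\textbf{Step 4: induction on the scale.}
We claim that, in any sequence as in the definition of a $\kappa$-model, $B_1(x_i)$ is good for large $i$. Suppose that these balls are bad along a subsequence.

Start from $B_1(x_i)$. Given a bad ball $B_s(y)$, pass to a bad ball $B_{s'}(y')$ with $s'\le s/2$ and $d(y,y')\le R_is/4$, if there is one. The inequality
\[
d(x_i,y)+R_is/2\le R_i/2
\]
is preserved by this operation. The process stops, because $\rho$ has a positive lower bound on $B_{R_i}(x_i)$. Let $B_{s_i}(y_i)$ be the last ball. Then $B_{R_is_i/2}(y_i)$ is a $(\delta_i,\kappa)$-ball.

Rescale so that $s_i=1$, and pass to a limit $(Z',z')$. This is a $\kappa$-model. All balls of radius at most $1/2$ centred in $B_{R_i/4}(y_i)$ are good, so $Z'$ is $\mathrm{ncRCD}(0,7)$ by Step 3. By the choice of $\sigma$ and \eqref{epsmodel}, some point of $B_{1/2}(z')$ has $\rho_\infty\ge2\eta$. Then the last ball is good for large $i$, a contradiction.

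The claim also applies after recentring and rescaling by a fixed factor. So every ball in any model is a limit of good balls, and Step 3 finishes the proof.
\end{proof}

\subsection{Codimension four}

\begin{prop}\label{codim}
The singular set of a $\kappa$-model has Hausdorff dimension at most $3$.
\end{prop}

\begin{proof}
Tangent cones of models are models. By (R2)--(R4), it is enough to show that a model $Z=\R^k\times C(W)$ with $k\ge4$ is $\R^7$. We use descending induction on $k$. The case $k=7$ is clear for reasons of dimension.

Let $4\le k\le6$. At a point off $\R^k\times\{o\}$, where $o$ is the vertex, the tangent cones split off $\R^{k+1}$. By induction they are Euclidean, so the point lies in $\cR$. Thus $C(W)\setminus\{o\}$ is a smooth Ricci-flat manifold of dimension at most $3$, and is therefore flat. The link $W$ is a non-empty closed manifold of dimension $6-k$. The density at the vertex is $\operatorname{vol}(W)/\operatorname{vol}(S^{6-k})$, and by (R2) it suffices to show that this is at least $1$.

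\textbf{Step 1: $k=4$ or $k=5$.}
The holonomy of each component of $\R^k\times(C(W)\setminus\{o\})$ lies in $G_2$ and fixes the $\R^k$ directions. The vectors fixed by an element of $G_2$ form a subspace closed under the cross product, and such a subspace has dimension $0$, $1$, $3$ or $7$. So the holonomy is trivial.

If $k=5$, the components of $W$ are therefore circles whose lengths are multiples of $2\pi$. If $k=4$, they are surfaces of curvature $1$ other than $\mathbb{RP}^2$, that is, unit spheres. In both cases the density is at least $1$.

\textbf{Step 2: $k=6$.}
Here $W$ is finite, and we must exclude the half-space $Z=\R^6\times[0,\infty)$. Suppose that $(M_i,x_i)$ converges to $(Z,0)$. The convergence is smooth on $\{y_7>0\}$.

Fix $0<t<1/20$. Let $\sigma_i$ be the convergence embeddings, defined near
\[
K_t=\{|y|\le3,\ y_7\ge t\}.
\]
For large $i$, the functions $y_a\circ\sigma_i^{-1}$ are $2$-Lipschitz on $\sigma_i(K_t)$ with respect to $d_i$. Extend them to $2$-Lipschitz functions $w_1,\dots,w_7$ on $M_i$. Every point near $\partial B_2(x_i)$ is within $2t$ of $\sigma_i(K_t)$, so $|w|>1$ there.

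Take $\chi\in C_c^\infty(\{|y|<1\})$ with $\int_{\R^6}\chi(\cdot,0)=1$. The form $\chi(w)\,dw_1\wedge\dots\wedge dw_6$ has compact support in $B_2(x_i)$, and $M_i$ is oriented by $\vphi_i$. Stokes' theorem, applied to smooth approximations of $w$, gives
\[
\int_{B_2(x_i)}(\partial_7\chi)(w)\,dw_1\wedge\dots\wedge dw_7=0 .
\]
The contribution of $\sigma_i(K_t)$ is $\pm\int_{\R^6}\chi(\cdot,t)$. The integrand is bounded independently of $i$ and $t$, and by convergence of the measures
\[
\limsup_i|B_2(x_i)\setminus\sigma_i(K_t)|\le Ct .
\]
Hence $|\int_{\R^6}\chi(\cdot,t)|\le Ct$. This is false for small $t$.
\end{proof}

\subsection{Integral estimate for the regularity scale}

\begin{thm}\label{integral}
For $\kappa>0$ and $0<q<4$ there are $\delta,D,C>0$, depending only on $\kappa$ and $q$, such that if $B_{Dr}(x)$ is a $(\delta,\kappa)$-ball, then
\[
\int_{B_r(x)}\rho^{-q}\,dv\le Cr^{7-q}.
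\]
\end{thm}

\begin{proof}
Put $a=7-q>3$.

\textbf{Step 1: a covering.}
We claim that there are $\delta\le\delta_0$, $D\ge20$ and $\theta>0$ with the following property. If $B_{Ds}(y)$ is a $(\delta,\kappa)$-ball, then $B_s(y)\cap\{\rho\le\theta s\}$ is covered by finitely many balls $B_{s_j}(y_j)$ with
\[
y_j\in B_{2s}(y),\qquad s_j\le s/2,\qquad\sum_js_j^a\le\tfrac12s^a .
\]
Otherwise, take counterexamples $(M_i,x_i)$ with $s=1$, $D_i\to\infty$ and $\delta_i,\theta_i\to0$, converging to a model $(Z,z)$. By Proposition \ref{codim}, the compact set $\cS\cap\bar B_1(z)$ has zero $\cH^a$-measure. So it has a finite cover by open balls of the required kind. The sets $B_1(x_i)\cap\{\rho\le\theta_i\}$ accumulate only on this compact set. For large $i$ they are covered by balls with the same radii and approximating centres, a contradiction.

\textbf{Step 2: iteration.}
Let $I$ be the supremum of $s^{-a}\int_{B_s(y)}\rho^{-q}$ over all $(y,s)$ with $d(x,y)+Ds\le Dr$. It is finite, since $\rho$ is bounded below on $B_{Dr}(x)$.

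For such $(y,s)$, the balls of Step 1 satisfy $d(x,y_j)+Ds_j\le Dr$. Using also $|B_s(y)|\le2\omega_7s^7$, we get
\[
\int_{B_s(y)}\rho^{-q}\le2\omega_7\theta^{-q}s^a+I\sum_js_j^a\le\big(2\omega_7\theta^{-q}+\tfrac12I\big)s^a .
\]
Hence $I\le4\omega_7\theta^{-q}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\textbf{Step 1: smooth convergence.}
By \eqref{volume} and $|B_1(p_i)|\ge v_0$, for each $R$ there is $\kappa=\kappa(R)>0$ such that
\[
\kappa t^7\le|B_t(y)|\le2\omega_7t^7
\]
for all $y\in B_{R+1}(p_i)$ and all sufficiently small $t$, uniformly in $i$. Consequently, for every $\delta>0$ there is $r>0$, independent of $i$, such that
\begin{equation}\label{uniform}
B_r(y)\text{ is a }(\delta,\kappa)\text{-ball for all }y\in B_R(p_i).
\end{equation}
Note that $\kappa$ does not depend on $\delta$.

Pass to a subsequence along which $\lambda_i$ converges and $(M_i,d_i,dv_i,p_i)$ converges to $(M_\infty,d_\infty,m,p_\infty)$. Define $\cR$ and $\cS$ as in Remark \ref{regpart}. Along a further subsequence, the convergence is smooth on $\cR$ and the limit is a soliton.

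\textbf{Step 2: the singular set.}
Apply Theorem \ref{integral} and \eqref{uniform} to a cover of $B_R(p_i)$ by a bounded number of balls. For $0<q<4$ this gives
\begin{equation}\label{global}
\sup_i\int_{B_R(p_i)}\rho^{-q}\,dv_i<\infty .
\end{equation}
Since $|Rm|^{1/2}+|T|+|X|\le C\rho^{-1}$, the integral bound in (iii) follows.

The $t$-neighbourhood of $\cS$ lies in $\{\rho_\infty<2t\}$. By \eqref{global}, its measure in any fixed ball is $O(t^q)$. In view of the lower volume bound, $\cS\cap B_R(p_\infty)$ is covered by $O(t^{q-7})$ balls of radius $t$. As $q<4$ is arbitrary, $\dim\cS\le3$. We also get $m(\cS)=\cH^7(\cS)=0$. So $\cR$ is dense and $m=\cH^7$.

\textbf{Step 3: the distance.}
Fix $R$ and $\eps>0$. Choose $r$ such that Theorem \ref{comparison} applies, with error at most $\eps$, at all points of $B_{R+1}(p_i)$. Let $y,z\in\cR\cap B_R(p_\infty)$ with $d_\infty(y,z)<r/2$, and let $y_i\to y$ and $z_i\to z$.

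For a small fixed $t>0$, apply Theorem \ref{comparison}(2) with
\[
E_0=B_t(y_i),\qquad E_1=B_t(z_i),\qquad h=1/\min(\rho,1).
\]
By \eqref{global}, there is a curve $\gamma_i$ from $E_0$ to $E_1$, of length at most $e^\eps(d_i(y_i,z_i)+2t)$, with $\int_{\gamma_i}h$ bounded independently of $i$. Since $\rho$ is $1$-Lipschitz, this integral bounds the variation of $\log h$ along $\gamma_i$. For small $t$, the function $h$ is uniformly bounded on $E_0$. So $\rho$ has a uniform positive lower bound on $\gamma_i$.

The curves subconverge to a curve in $\cR$. Joining its ends to $y$ and $z$, we obtain a curve in $\cR$ from $y$ to $z$ of length at most $e^\eps(d_\infty(y,z)+2t)+2t$.

For arbitrary $y,z\in\cR$, subdivide a minimising geodesic of $M_\infty$ between them, and move the division points slightly into $\cR$. The previous construction shows that $\cR$ is connected and that its Riemannian distance equals $d_\infty$. This completes (i) and (ii).

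\textbf{Step 4: tangent cones.}
Let $y\in M_\infty$. By \eqref{uniform} and a diagonal argument, every tangent space at $y$ is a model. Theorem \ref{comparison}(1) passes to the limit, with an error that tends to zero with the radius. Hence $s^{-7}m(B_s(y))$ has a limit as $s\to0$. By Proposition \ref{rcd} and (R3), the tangent spaces are metric cones. By Proposition \ref{codim}, they are torsion-free outside a closed set of dimension at most $3$.

If one of them is $\R^7$, then the density at $y$ is $1$, and $y\in\cR$ by Theorem \ref{epsreg}. The converse is clear. This proves (iv).

\textbf{Step 5: the potentials.}
If $X_i=\nabla f_i$, then by \eqref{circ} and $f_i(p_i)=0$ the potentials are equicontinuous and uniformly bounded on bounded sets. The Arzel\`a--Ascoli theorem gives a continuous limit $f_\infty$. The convergence is smooth on $\cR$ because $df_i=X_i^\flat$. This proves (v). \qed

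\subsection{Proof of Corollary \ref{iff}}
The three conditions say that the family lies in some $\cN(L,\Theta,v_0)$. They are therefore sufficient, by Theorem \ref{main}.

Conversely, along a convergent sequence $\lambda_i$ is bounded, and
\[
\liminf_i|B_1(p_i)|\ge\cH^7(B_1(p_\infty))>0 .
\]
Moreover, if $y_i,z_i\in B_R(p_i)$ and $d_i(y_i,z_i)\to0$, then $f_i(y_i)-f_i(z_i)\to0$ by (v). So the failure of any one of the three conditions produces a sequence with no convergent subsequence. \qed

\section{Smooth convergence under \texorpdfstring{$L^{7/2}$}{L(7/2)} curvature bounds}

\begin{proof}[Proof of Theorem \ref{smooth}]
Suppose that $\cS\ne\emptyset$. Then $\rho(x_i)\to0$ for some points $x_i$ at bounded distance from $p_i$. Take $y_i$ from Lemma \ref{pick}, and rescale so that $\rho(y_i)=1$. By \eqref{uniform} and Lemma \ref{interior}, a subsequence converges smoothly to a model $Z$ with no singular points.

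Thus $Z$ is a complete torsion-free $G_2$-manifold with Euclidean volume growth. It is not flat, since $\rho(y_i)=1$ while $X_i$ and $\lambda_i$ tend to zero. By scale invariance, $\int_Z|Rm|^{7/2}<\infty$.

By Bando--Kasue--Nakajima \cite[Theorem 1.5]{BKN}, a complete Ricci-flat manifold with these volume and curvature properties is asymptotically locally Euclidean. So $Z$ has an end modelled on $\R^7/\Gamma$, where $\Gamma\subset O(7)$ acts freely on $S^6$. We conclude with the orientation argument of \cite[Section 5]{LMZ}. Since $Z$ is oriented, $\Gamma\subset SO(7)$. Every element of $SO(7)$ has a fixed point on $S^6$, so $\Gamma$ is trivial. Then $Z$ has asymptotic volume ratio $1$, and it is flat by Bishop--Gromov. This is a contradiction.
\end{proof}

\end{document}
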